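\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Hb}{\mathcal{H}^{(\beta)}}
\newcommand{\bphi}{\phi^{(\beta)}}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}

\title[Neutral-fermionic presentations of Schubert classes]
{Neutral-fermionic presentations of $K$-theoretic Schubert classes in types B, C and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwao expressed the $K$-theoretic $Q$-functions as vacuum expectation values of neutral fermions. We determine exactly which double Grothendieck polynomials, and which $K$-Stanley functions, of types B, C and D have such a presentation, and we write it down. All the others violate the BKP bilinear identity. In types B and C the answer is Billey and Lam's class of type C vexillary elements, and we obtain a single Pfaffian formula for each of them. In type D the equivariant and the non-equivariant answers differ.
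\end{abstract}

\maketitle

\section{Introduction}

The $K$-theoretic $Q$-functions $GQ_\lambda$ of Ikeda and Naruse \cite{IN} represent the Schubert classes of Lagrangian Grassmannians. Iwao \cite{I1} proved that
\begin{equation}\label{eq:iwao}
GQ_\lambda(x)=\bra{0}e^{\Hb}\bphi_{\lambda_1}e^{\Theta}\cdots\bphi_{\lambda_r}e^{\Theta}\ket{0}
\end{equation}
for even $r$, with a further factor $\bphi_0e^\Theta$ for odd $r$. Through Wick's theorem, this accounts for the Pfaffian formula of \cite{HIMN}. The result was extended to $GP_\lambda$ and the dual functions in \cite{I2}, and to the factorial $GP$- and $GQ$-functions by Brahma, Ikeda, Iwao and Yang \cite{BIIY}. These works all concern maximal isotropic Grassmannians.

Our aim is to find the exact range of \eqref{eq:iwao} among all Schubert classes of the complete flag varieties of types B, C and D. The equivariant classes are represented by the double Grothendieck polynomials $\cG_w(x;a,b)$ of Kirillov and Naruse \cite{KN}, indexed by signed permutations. Setting $a=b=0$ gives the $K$-Stanley functions $G_w(x)$, among which are all $GP_\lambda$ and $GQ_\lambda$.

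A \emph{descent} of a signed permutation $w$ is an index $i\geq1$ with $w(i)>w(i+1)$. A \emph{corner of type $(k,l)$} is an entry $w(k+1)=-(l+1)$, with $k,l\geq 0$, such that $w$ has no descent greater than $k$ and $w^{-1}$ has no descent greater than $l$. To \emph{delete} it, we remove the entry and lower by one all absolute values above $l+1$. A \emph{rectangle} is a permutation
\[
\rho(k,l,m)=(1,\dots,p,\ l+1,\dots,l+m,\ p+1,\dots,l),\qquad 0\leq p=k-m\leq l,
\]
where $m=0$ gives the identity. We say that $w$ \emph{reduces to} $v$ if $v$ is obtained from $w$ by successive deletions of corners. In type D we may also multiply on either side, at any stage, by the sign change $\sigma$ of $1$.

\begin{theorem}\label{thm:main}
Fix one of the types B, C, D, and let $w$ be a signed permutation.
\begin{enumerate}
\item The following are equivalent: $G_w$ has a neutral-fermionic presentation; $G_w$ is a BKP tau function; $w$ reduces to a rectangle.
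\item The following are equivalent: $\cG_w$ has a neutral-fermionic presentation; $\cG_w$ is a BKP tau function; $w$ reduces to a rectangle, which in type D is required to fix $1$.
\end{enumerate}
\end{theorem}

Presentations are defined in \S\ref{sec:fermion} and tau functions in \S\ref{sec:BKP}. The explicit formula extending \eqref{eq:iwao} is Theorem~\ref{thm:formula}. Any product of fermions and exponentials of quadratic expressions in them gives a tau function \cite{DJKM}, so allowing such products would not enlarge the range. Throughout, $\beta$ is an indeterminate. The formulas persist at $\beta=0$, but the classification does not: the cohomological limit $2Q_2$ of $G_{2143}$ in type C is a tau function, while $G_{2143}$ is not. We do not treat the classification at $\beta=0$.

Let us compare this with earlier work. Anderson and Fulton \cite{AF1,AF2} gave Pfaffian formulas for their vexillary signed permutations, and Anderson \cite{An} lifted these to $K$-theory. The case $m=0$ of Theorem~\ref{thm:formula} is a fermionic form of those formulas. The elements with $m>0$ contain the pattern $21$ and lie outside that class. Billey and Lam \cite{BL} studied the larger class of $w$ whose type C Stanley function is a single Schur $Q$-function, and \cite{AF2} asks whether this class has a geometric meaning. By Corollary~\ref{cor:BL}, it is the class that appears in Theorem~\ref{thm:main} in types B and C. Non-equivariant type C $K$-Stanley functions of vexillary elements, rectangles included, are identified with $GQ$-functions in \cite{AHHP}. The operator $\Phi^{k,l}$ used below is one step of the symmetrization formula of \cite{IN}, and Lemma~\ref{lem:tangent} is an instance of the tangent space method of Purbhoo \cite{Pu}.

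Section~\ref{sec:review} fixes the notation. Section~\ref{sec:pres} constructs the presentations and the Pfaffian formula. Sections~\ref{sec:BKP} and~\ref{sec:row} find two obstructions to being a tau function, and Section~\ref{sec:proof} shows that they lead to Theorem~\ref{thm:main}.

\section{Double Grothendieck polynomials and neutral fermions}\label{sec:review}

We write $s\oplus t=s+t+\beta st$, $\bar t=-t/(1+\beta t)$, $s\ominus t=s\oplus\bar t$, and $[t|a]^k=(t\oplus a_1)\cdots(t\oplus a_k)$.

\subsection{Review of double Grothendieck polynomials}

Let $W_n$ be the group of permutations $w$ of $\pm[n]=\{\pm1,\dots,\pm n\}$ with $w(-i)=-w(i)$. It is generated by $\sigma$ and the transpositions $s_1,\dots,s_{n-1}$. An \emph{inversion} of $w$ is an unordered pair $\{i,j\}\subset\pm[n]$ with
\[
i+j>0,\qquad w(i)+w(j)<0,
\]
where $i=j$ is allowed in types B and C but not in type D. The length $\ell(w)$ is the number of inversions.

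In types B and C, let $\bA_n$ be the algebra generated by $T_0,\dots,T_{n-1}$, with the braid relations and $T_i^2=\beta T_i$. In type D, take the analogous algebra on $T_{\hat1},T_1,\dots,T_{n-1}$ and adjoin an involution $\sigma$ that exchanges $T_1$ with $T_{\hat1}$ and commutes with the other generators. In each type $\bA_n$ has a basis $T_w$, $w\in W_n$. For $i\geq1$, the product $T_wT_i$ is $\beta T_w$ if $i$ is a descent of $w$, and $T_{ws_i}$ otherwise. Put $h_i(t)=1+tT_i$ and
\[
A_i(t)=h_{n-1}(t)\cdots h_i(t),\qquad \tilde A_i(t)=A_i(\bar t)^{-1},\qquad Y(t)=A_1(t)\kappa(t)\tilde A_1(t).
\]
Here $\kappa$, and a polynomial $\nu$ needed later, depend on the type:
\[
\begin{array}{c|ccc}
 &\mathrm B&\mathrm C&\mathrm D\\ \hline
\kappa(t)&h_0(t)&h_0(t\oplus t)&\sigma\\
\nu(t)&t&t\oplus t&1
\end{array}
\]
By \cite[Lemma 3]{KN}, $A_i(s)$ commutes with $A_i(t)$, $Y(s)$ commutes with $Y(t)$, and $Y(t)Y(\bar t)=1$. The polynomials $\cG_w$ are defined by
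\[
\bG_n=\tilde A_{n-1}(b_{n-1})\cdots\tilde A_1(b_1)\,Y(x_1)\cdots Y(x_N)\,A_1(a_1)\cdots A_{n-1}(a_{n-1})=\sum_w\cG_wT_w .
\]
In type D we take $N$ to have the parity of the number of negative entries of $w$, since the coefficient vanishes otherwise. Our $Y$ is then $\sigma$ times the factor used in \cite{KN}, so the even elements $w$ give the polynomials of that paper.

Each $\cG_w$ is independent of $n$ and defines a n�onzero symmetric function of $x$. It has nonnegative coefficients, has bounded degree in each variable, and satisfies $\cG_w(x,t,\bar t)=\cG_w(x)$. Reversing products gives $\cG_{w^{-1}}(x;a,b)=\cG_w(x;b,a)$.

From $A_i(s)A_{i+1}(t)=A_i(s)A_i(t)h_i(\bar t)$ and $Y(\bar t)A_1(t)=A_1(\bar t)\kappa(\bar t)$ we get
\begin{align}
\bG_n(x;s_ia)&=\bG_n(x;a)\,h_i(a_{i+1}\ominus a_i)\qquad(1\leq i<n),\label{eq:si}\\
\bG_n(x,\bar a_1;a_1,a_2,\dots)&=\bG_n(x;\bar a_1,a_2,\dots)\,\kappa(\bar a_1).\label{eq:s0}
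\end{align}
By \eqref{eq:si}, $\cG_w$ is symmetric in $a_i,a_{i+1}$ if $i$ is not a descent of $w$. If $i$ is a descent, then
\[
\cG_{ws_i}=\pi_i\cG_w,\qquad\text{where}\quad \pi_if=\frac{(1+\beta a_{i+1})f-(1+\beta a_i)s_if}{a_i-a_{i+1}}.
\]
In type D, \eqref{eq:s0} gives
\begin{equation}\label{eq:sigma}
\cG_{w\sigma}(x;a_1,a_2,\dots)=\cG_w(x,a_1;\bar a_1,a_2,\dots),\qquad G_{w\sigma}=G_{\sigma w}=G_w.
\end{equation}

The \emph{Stanley function} is $F_w=G_w|_{\beta=0}$. It is a nonnegative combination of Schur $Q$-functions, with integer coefficients in type C \cite{BH}. The Stanley functions of types B and C are proportional. We indicate the type by a superscript when necessary.

\subsection{Review of neutral fermions}\label{sec:fermion}

We follow \cite{I1}. The fermions satisfy $\phi_m\phi_n+\phi_n\phi_m=2(-1)^m\delta_{m+n,0}$, and $\phi_{-n}\ket0=0=\bra0\phi_n$ for $n>0$. Odd products have vacuum expectation value zero. Put $\phi(z)=\sum_n\phi_nz^n$ and $y_i=x_i/(1+\frac\beta2x_i)$. For odd $n$ put $J_n=\frac14\sum_i(-1)^i\phi_{-i-n}\phi_i$. Then
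\[
\bphi(z)=\phi\bigl(z+\tfrac\beta2\bigr),\qquad
\Hb=2\sum_{n>0\text{ odd}}\frac{p_n(y)}{n}J_n,\qquad
\Theta=2\sum_{n>0\text{ odd}}\frac{(\beta/2)^n}{n}J_{-n}.
\]
By the boson-fermion correspondence \cite{DJKM,Ji}, these operators act on the ring $\Gamma=\QQ[p_1(y),p_3(y),\dots]$ through
\begin{equation}\label{eq:vertex}
\phi(z)f=\prod_i\frac{1+y_iz}{1-y_iz}\,f(y,-z^{-1}),\qquad J_{-n}f=p_n(y)f\quad(n>0).
\end{equation}
Moreover $Q_\lambda(y)=\phi_{\lambda_1}\cdots\phi_{\lambda_r}\cdot1$, and every product $g$ of such operators satisfies
\[
\bra0e^{\Hb}g\,(1+\phi_0)\ket0=g\cdot1 .
\]

Let $R=\QQ[a,b]$. We compute in $(\Gamma\otimes R)[[\beta]]$, which contains $\cG_w$ by the cancellation property. For $\omega\in R((u^{-1}))[[\beta]]$ define
\[
\phi[\omega]=\Res\,\omega(u)\bphi(u^{-1}),
\]
where $\Res$ is the coefficient of $u^{-1}$. For example, $\phi[u^{n-1}]=\bphi_n$. Rational functions are expanded first in $\beta$ and then in $u^{-1}$. Thus $\Res$ sums the residues at those poles that stay finite as $\beta\to0$. Modulo a power of $\beta$, the operator $\phi[\omega]$ involves only finitely many $\phi_n$ with $n>0$, so all products below are defined.

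Write
\[
U=1+\beta u,\qquad E=\prod_i(1+\beta x_i),\qquad K(u)=\prod_i\frac{u\oplus x_i}{u\ominus x_i}.
\]
In the variables $x$, \eqref{eq:vertex} becomes
\begin{equation}\label{eq:res}
\phi[\omega]f=E^{-1}\Res\,\omega(u)K(u)f(x,\bar u),\qquad e^\Theta f=Ef,\qquad e^\Theta\phi[\omega]=\phi[U\omega]e^\Theta .
\end{equation}

We say that $f$ has a \emph{neutral-fermionic presentation} if
\[
cf=\bra0e^{\Hb}(\phi[\omega_1]+c_1)\cdots(\phi[\omega_r]+c_r)\,e^{j\Theta}(1+\phi_0)\ket0
\]
for some $r,j\geq0$ and $c,c_1,\dots,c_r\in R[[\beta]]$ with $c\neq0$. The constants $c_i$ will be needed only in type D; similar constants occur in Iwao's formula for $gp_\lambda$ \cite{I2}.

By \eqref{eq:res}, this property is preserved by $e^\Theta$ and by $\phi[\omega]+c'$ for any scalar $c'$. It is also preserved by the substitution in \eqref{eq:sigma}. Indeed, adjoining a variable $t$ to $x$ multiplies $E$ by $1+\beta t$ and each $\omega_i$ by $(u\oplus t)/(u-t)$.

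For linear combinations $\xi_i$ of fermions, we write
\[
\xi_1\wedge\dots\wedge\xi_m=\frac1{m!}\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,\xi_{\pi(1)}\cdots\xi_{\pi(m)}.
\]
Over the fraction field of $R[[\beta]]$, the span of the $\xi_i$ has a basis that is orthogonal for the anticommutator. Hence a nonzero multiple of this expression is an ordinary product of fermions.

\section{Neutral-fermionic presentation of $\cG_w$}\label{sec:pres}

\begin{theorem}\label{thm:formula}
Suppose that deleting corners of types $(k_1,l_1),\dots,(k_s,l_s)$, in this order, turns $w$ into $\rho(k,l,m)$. In type D, assume that this rectangle fixes $1$ and is written with $m<k$ or $m=0$. Put
\[
\omega_i=\frac{\nu(u)}{u\oplus u}[u|a]^{k_i}[u|b]^{l_i},\qquad
\theta=\frac{[u|b]^l}{\prod_{j=1}^k(u\ominus a_j)},\qquad
\xi_i=\phi\bigl[u^{2(m-i)}U^{i-1}\theta\bigr].
\]
Let $\psi_i=\phi[\omega_i]$ in types B and C, and $\psi_i=\phi[\omega_i]+\frac12(-1)^{s-i}a_1\cdots a_{k_i}b_1\cdots b_{l_i}$ in type D. Then
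\[
\cG_w=\bra0e^{\Hb}\,\psi_1e^\Theta\cdots\psi_se^\Theta\,(\xi_1\wedge\dots\wedge\xi_m)\,e^{m\Theta}(1+\phi_0)\ket0 .
\]
\end{theorem}

\begin{example}\rm
In type C, the Grassmannian element $(-\lambda_1,\dots,-\lambda_s,\dots)$ has successive corners of types $(0,\lambda_i-1)$. For $b=0$ we get $\psi_i=\bphi_{\lambda_i}$, as in \eqref{eq:iwao}. The element $w=(2,-3,1)$ is not vexillary in the sense of \cite{AF2}, and
\[
\cG_w=\bra0e^{\Hb}\phi\bigl[(u\oplus a_1)(u\oplus b_1)(u\oplus b_2)\bigr]e^\Theta\,\phi\Bigl[\frac{u\oplus b_1}{u\ominus a_1}\Bigr]e^\Theta\ket0 .
\]
\end{example}

\subsection{Corners}

For a symmetric function $f$, put
\[
\Phi^{k,l}f=\sum_{i=1}^N\nu(x_i)[x_i|a]^k[x_i|b]^l\prod_{j\neq i}\frac{x_i\oplus x_j}{x_i\ominus x_j}\;f(x_1,\dots,\widehat{x_i},\dots,x_N).
\]

\begin{lemma}\label{lem:top}
Let $n\geq2$ and $v\in W_{n-1}$, and put $\hat v=(v(1),\dots,v(n-1),-n)$. Then $\cG_{\hat v}=\Phi^{n-1,n-1}\cG_v$.
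\end{lemma}

\begin{proof}
Let $\epsilon:\bA_n\to\bA_{n-1}$ send each $T_{\hat v}$ to $T_v$ and the other basis elements to $0$. It is a map of $\bA_{n-1}$-bimodules. We show by induction on $N$ that
\[
\Delta_N=\epsilon(\bG_n)-\Phi^{n-1,n-1}\bG_{n-1}
\]
vanishes. Clearly $\Delta_0=0$. Let $e=\deg\nu$. The poles at $x_i=x_j$ cancel by symmetry, so $\Delta_N$ is a polynomial in $x_N$, of degree at most $2n-2+e$. We list its zeros.

(a) If $\nu(t)=0$, then $\bar t=t$ and $Y(t)=1$. So at $x_N=t$ we have $\Delta_N=\Delta_{N-1}=0$.

(b) Put $x_N=\bar a_1$. The summand $i=N$ of $\Phi^{n-1,n-1}$ vanishes. In the other summands we have
\[
(x_i\oplus a_1)\frac{x_i\oplus\bar a_1}{x_i\ominus\bar a_1}=x_i\oplus\bar a_1 .
\]
By \eqref{eq:s0}, $\Delta_N=\Delta_{N-1}(\bar a_1,a_2,\dots)\kappa(\bar a_1)=0$. Since $\Delta_N$ satisfies \eqref{eq:si} for $i\leq n-2$, it vanishes at $x_N=\bar a_j$ for every $j<n$. Reversing products shows that it also vanishes at $x_N=\bar b_j$ for $j<n$.

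(c) If $N\geq2$ and $x_N=\bar x_{N-1}$, then $\Delta_N=\Delta_{N-2}=0$.

For $N\geq2$ this gives $2n-1+e$ zeros, so $\Delta_N=0$. For $N=1$ it remains to compare leading coefficients. Let $\gamma$ be the leading coefficient of $\nu$. The leading coefficient of $Y(t)$ is $\gamma T_{\hat e}$, where $\hat e=(1,\dots,n-1,-n)$. On the span of the $T_{\hat v}$, the generator $T_{n-1}$ acts from either side as $\beta$. Hence both terms of $\Delta_1$ have leading coefficient $\gamma\prod_{j<n}(1+\beta a_j)(1+\beta b_j)\,\bG_{n-1}|_{N=0}$.
\end{proof}

\begin{proposition}\label{prop:corner}
If $v$ is obtained from $w$ by deleting a corner of type $(k,l)$, then $\cG_w=\Phi^{k,l}\cG_v$. In particular, $\cG_w(x,-1/\beta)$ is a nonzero scalar multiple of $\cG_v(x)$.
\end{proposition}

\begin{proof}
Let $v^{i,j}$ be obtained from $v$ by raising the absolute values above $j$ by one and inserting $-(j+1)$ at position $i+1$. Thus $w=v^{k,l}$ and $\hat v=v^{n-1,n-1}$ for large $n$.

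For $i>k$, the index $i$ is a descent of $v^{i,n-1}$ but not of $v$, and $v^{i,n-1}s_i=v^{i-1,n-1}$. Since $\pi_i(t\oplus a_i)=1$, we have $\pi_i\Phi^{i,n-1}\cG_v=\Phi^{i-1,n-1}\cG_v$. Lemma~\ref{lem:top} now gives $\cG_{v^{k,n-1}}=\Phi^{k,n-1}\cG_v$.

The entries of $w$ after the corner exceed $-(l+1)$, so $v(i)\geq-l$ for $i>k$. Hence each $j>l$ is a descent of $(v^{k,j})^{-1}$. It is not a descent of $v^{-1}$, and $s_jv^{k,j}=v^{k,j-1}$. The same argument in the variables $b$ therefore lowers $j$ from $n-1$ to $l$.

At $x_N=-1/\beta$, only the summand $i=N$ survives, and it equals $\nu(-1/\beta)(-1/\beta)^{k+l}\cG_v$.
\end{proof}

\subsection{Rectangles}

\begin{proposition}\label{prop:rect}
Let $\rho=\rho(k,l,m)$, with $m<k$ in type D. Then $\cG_\rho=(\xi_1\wedge\dots\wedge\xi_m)e^{m\Theta}\cdot1$.
\end{proposition}

\begin{proof}
For $N=0$, $\cG_\rho$ is the type A double Grothendieck polynomial
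\begin{equation}\label{eq:typeA}
\sum_{I\subset[k],\,|I|=m}\ \prod_{i\in I}\frac{[a_i|b]^l}{\prod_{j\in[k]\setminus I}(a_i\ominus a_j)}.
\end{equation}
This standard formula comes from the polynomial $\prod_{i\leq m}[a_i|b]^l$ of the dominant permutation $\rho(m,l,m)$, by the divided difference attached to $S_k/(S_m\times S_{k-m})$.

For general $N$, we may set $T_0=0$ in types B and C, and $T_1=T_{\hat1}=0$ in type D. In all types, $\cG_\rho$ is then the coefficient of $T_\rho$ in the product obtained from $\bG_n$ by replacing each $Y(x_i)$ with $A_1(x_i)\tilde A_1(x_i)$. These factors $A_1(x_i)$, $\tilde A_1(x_j)$ all commute. The same product arises, with indices shifted by $N$, by setting $T_1=\dots=T_N=0$ in the type A generating function for the alphabets $(x,a)$ and $(x,b)$. So $\cG_\rho$ is \eqref{eq:typeA} for $\rho(k+N,l+N,m)$ in those alphabets. By the residue theorem,
\begin{equation}\label{eq:toeplitz}
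\cG_\rho=\frac1{m!}\Res\prod_{i\neq j}(u_i\ominus u_j)\prod_{i=1}^m\theta(u_i)K(u_i)U_i^{-1},\qquad U_i=1+\beta u_i .
\end{equation}

On the other hand, iterating \eqref{eq:res} gives
\[
\phi[f_1]\cdots\phi[f_m]E^m=\Res\prod_{i<j}\frac{u_j-u_i}{u_i\oplus u_j}\prod_{i=1}^mf_i(u_i)K(u_i)U_i^{-m},
\]
expanded in $u_i/u_j$ for $i<j$. Antisymmetrization replaces $\prod_if_i(u_i)$ with $\det(f_i(u_j))/m!$. For $f_i=u^{2(m-i)}U^{i-1}\theta$, this is a Vandermonde determinant:
\[
\det(f_i(u_j))=\prod_i\theta(u_i)\prod_{i<j}(u_i^2U_j-u_j^2U_i)=\prod_i\theta(u_i)\prod_{i<j}(u_i-u_j)(u_i\oplus u_j).
\]
The denominators $u_i\oplus u_j$ cancel. Since $u_i-u_j=U_j\,(u_i\ominus u_j)$, what remains is \eqref{eq:toeplitz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $f$ have the cancellation property. By \eqref{eq:res},
\[
\phi[\omega_i]e^\Theta f=\Res\,\omega_i(u)K(u)U^{-1}f(x,\bar u).
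\]
The residues at $x_1,\dots,x_N$ sum to $\Phi^{k_i,l_i}f$. In type D there is one more pole, at $u=0$, with residue $\frac12(-1)^Na_1\cdots a_{k_i}b_1\cdots b_{l_i}Ef$. Just before the $i$th deletion there are $s-i+1$ negative entries, so $N\equiv s-i+1\pmod 2$. Thus $\Phi^{k_i,l_i}f=\psi_ie^\Theta f$ in all types. Now apply Propositions~\ref{prop:corner} and~\ref{prop:rect}.
\end{proof}

When $a=b=0$ and $l\geq k$, the $\xi_i$ involve only $\phi_n$ with $n>0$, so they anticommute. Then \eqref{eq:res} turns Proposition~\ref{prop:rect} into
\begin{equation}\label{eq:trap}
G^{\mathrm C}_{\rho(k,l,m)}=\phi[u^{l-k+2m-2}]e^\Theta\,G^{\mathrm C}_{\rho(k,l,m-1)}.
\end{equation}
We use this for the remaining rectangles of type D.

\begin{lemma}\label{lem:Drect}
For $\rho=\rho(m,l,m)$, the function $G^{\mathrm D}_\rho$ has a neutral-fermionic presentation.
\end{lemma}

\begin{proof}
By inversion we may assume $l\geq m\geq1$. The homomorphism $\sigma\mapsto1$, $T_{\hat1}\mapsto T_1$ sends $Y(t)$ to $A_1(t)\tilde A_1(t)$.

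The element $\rho=(s_l\cdots s_1)(s_{l+1}\cdots s_2)\cdots(s_{l+m-1}\cdots s_m)$ is fully commutative. So any word whose product is a multiple of $T_\rho$ arises from this one by repeating letters and by commutations. Hence the even elements whose images are multiples of $T_\rho$ are obtained by replacing the unique $s_1$ with $s_1$, $s_{\hat1}$ or $s_1s_{\hat1}$. They are $\rho$, $\sigma\rho\sigma$ and
\[
\rho^+=(-1,\ l+2,\dots,l+m,\ -(l+1),\ 2,\dots,l).
\]
By \eqref{eq:sigma}, it follows that $G^{\mathrm C}_\rho=2G^{\mathrm D}_\rho+\beta G^{\mathrm D}_{\rho^+}$.

Put $f=G^{\mathrm C}_{\rho(m,l,m-1)}=G^{\mathrm D}_{\rho(m,l,m-1)}$. Deleting the corner $-(l+1)$ of $\rho^+$ leaves $\sigma\rho(m,l,m-1)$, so $G^{\mathrm D}_{\rho^+}=\phi[u^{l+m}/(u\oplus u)]e^\Theta f$. Together with \eqref{eq:trap}, this gives
\[
G^{\mathrm D}_\rho=\phi\bigl[u^{l+m-2}/(2+\beta u)\bigr]e^\Theta f .\qedhere
\]
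\end{proof}

\subsection{A Pfaffian formula}

In the setting of Theorem~\ref{thm:formula}, put $r=s+m$ and $r'=2\lceil r/2\rceil$. Let $\omega_{s+i}=u^{2(m-i)}\theta$ for $1\leq i\leq m$, and $g_i=U^{i-1-r}\omega_i$ for $1\leq i\leq r$. For $i<j\leq r$ put
\[
g_{ij}(u,v)=\begin{cases}g_i(u)g_j(v),&i\leq s,\\ \frac12\bigl(g_i(u)g_j(v)-g_j(u)g_i(v)\bigr),&i>s.\end{cases}
\]

\begin{corollary}
In types B and C we have $\cG_w=\Pf(M_{ij})_{1\leq i<j\leq r'}$, where
\[
M_{ij}=\Res\,g_{ij}(u,v)K(u)K(v)\frac{v-u}{u\oplus v}\quad(j\leq r),\qquad M_{i,r+1}=\Res\,g_i(u)K(u),
\]
and the fraction is expanded in $u/v$.
\end{corollary}

\begin{proof}
Moving every $e^\Theta$ to the left gives
\[
\cG_w=E^r\bra0e^{\Hb}\phi[g_1]\cdots\phi[g_s]\,\bigl(\phi[g_{s+1}]\wedge\dots\wedge\phi[g_r]\bigr)\,\phi_0^{\,r'-r}\ket0 .
\]
Wick's theorem applies, with antisymmetrized contractions inside the exterior product. Indeed, both sides of that identity are multilinear and alternating in the last $m$ fermions $\phi[g_i]$, and they agree when those fermions anticommute. The contractions are computed by \eqref{eq:res}.
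\end{proof}

\section{The BKP identity and decomposable permutations}\label{sec:BKP}

Let $\Omega=\sum_n(-1)^n\phi_n\otimes\phi_{-n}$. Let $f$ be a possibly infinite sum of homogeneous elements of $\Gamma$, with coefficients in a field containing $\QQ[\beta]$. We call $f$ a \emph{BKP tau function} if
\begin{equation}\label{eq:BKP}
\Omega(f\otimes f)=f\otimes f .
\end{equation}
In each bidegree this is a finite quadratic relation among the coefficients of $f$. We record four standard facts, with short proofs. The last one is Miwa's equation \cite{Mi}.

\begin{lemma}\label{lem:tau}
\begin{enumerate}
\item A function with a neutral-fermionic presentation is a tau function.
\item If a tau function $f$ has bounded degree in each $x_i$, then $f(x,t)$ is a tau function for every scalar $t$.
\item The lowest homogeneous component of a nonzero tau function is a multiple of a single $Q_\lambda$.
\item For a tau function $f$, write $f_1=f(x,t_1)$, $f_{23}=f(x,t_2,t_3)$, and so on. Then
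\begin{equation}\label{eq:miwa}
f\,f_{123}=\sum_{i=1}^3\frac{t_i\oplus t_j}{t_i-t_j}\,\frac{t_i\oplus t_k}{t_i-t_k}\,f_i\,f_{jk},\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\psi=\phi[\omega]$ we have $\Omega(\psi\otimes1)=-(\psi\otimes1)\Omega+2(1\otimes\psi)$, and likewise with the factors exchanged. Since $\psi^2$ is a scalar, it follows that
\[
(\Omega-1)(\psi+c)^{\otimes2}=(\psi-c)^{\otimes2}(\Omega-1).
\]
Also, $\Omega$ is the constant term of $\phi(z)\otimes\phi(-z)$. By \eqref{eq:vertex}, it fixes $1\otimes1$ and commutes with $E\otimes E$.

(2) By \eqref{eq:vertex}, $\Omega$ commutes with adjoining the same variable to both factors. In each bidegree the resulting identity is polynomial in $t$, so $t$ may be specialized.

(3) The lowest component $g$ satisfies \eqref{eq:BKP}. Comparing bidegrees gives $\phi_ng\otimes\phi_{-n}g=0$ for each $n>0$. Up to nonzero factors, $\phi_n$ adds a part $n$ to a strict partition and $\phi_{-n}$ removes it. So either all the partitions occurring in $g$ contain $n$, or none does.

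(4) Let $\eta_i=t_i/(1+\frac\beta2t_i)$. Evaluate the first tensor factor in \eqref{eq:BKP} at $(y,\eta_1,\eta_2,\eta_3)$ and the second at $y$. With $\eta=z^{-1}$, the left side is the sum of the finite residues of
\[
\prod_{i=1}^3\frac{\eta+\eta_i}{\eta-\eta_i}\;f(y,\eta_1,\eta_2,\eta_3,-\eta)\,f(y,\eta)\,\frac{d\eta}\eta .
\]
The residue at $0$ is $-ff_{123}$. The residue at $\eta_i$ is twice the $i$th summand of \eqref{eq:miwa}, because $(\eta_i+\eta_j)/(\eta_i-\eta_j)=(t_i\oplus t_j)/(t_i-t_j)$.
\end{proof}

We write $f^\flat(x)=f(x,-1/\beta)$. The \emph{sweep} $w'$ of $w\in W_n$ is obtained in three steps.
\begin{enumerate}
\item[(S1)] For $i=n-1,\dots,1$, exchange the entries in positions $i,i+1$ if they are in decreasing order.
\item[(S2)] Change the sign of the first entry. In types B and C, do so only if it is negative.
\item[(S3)] Repeat the exchanges of (S1), now for $i=1,\dots,n-1$.
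\end{enumerate}

\begin{lemma}\label{lem:sweep}
We have $G_w^\flat=(-\beta)^{\ell(w')-\ell(w)}G_{w'}$.
\end{lemma}

\begin{proof}
For $Z=\sum z_vT_v$, the coefficient of $T_w$ in $Zh_i(-1/\beta)$ is $z_w$ if $\ell(ws_i)>\ell(w)$, and $-z_{ws_i}/\beta$ otherwise. Here $s_0=\sigma$ in types B and C. Apply this to the factors of $Y(-1/\beta)$, from right to left.
\end{proof}

We say that $w$ \emph{splits at} $j\geq1$ if $w=v_1v_2$, where $v_1\in W_j$ and $v_2$ is an ordinary permutation of $\{j+1,j+2,\dots\}$. We call $w$ \emph{decomposable} if it splits with $\ell(v_1)>0$ and $\ell(v_2)>0$. In that case, setting $T_j=0$ shows that
\begin{equation}\label{eq:product}
G_w=G_{v_1}G_{v_2},
\end{equation}
and that $G_{v_2}$ is the coefficient of $T_{v_2}$ in $\prod_iA(x_i)\tilde A(x_i)$, where $A=A_{j+1}$.

For $f=G_v$, let $d(f)$ be its degree in any one variable, and let $Lf(x)$ be the coefficient of $t^{d(f)}$ in $f(x,t)$.

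\begin{lemma}\label{lem:vanish}
If $\ell(v)>0$, then $LG_v(x,s)$ is divisible by $1+\beta s$. For $v=v_2$ as above, it is divisible by $(1+\beta s)^2$.
\end{lemma}

\begin{proof}
Put $f=G_v$ and $d=d(f)>0$. Divide $f(x,t,\bar t)=f(x)$ by $t^d$ and let $t\to\infty$. Since $\bar t\to-1/\beta$, we get the first claim.

For the second, let $g(t,t',s,s')$ be the coefficient of $T_v$ in the product of commuting factors
\[
\prod_iA(x_i)\tilde A(x_i)\cdot A(s)\tilde A(s')A(t)\tilde A(t').
\]
Its coefficients are nonnegative and $g(t,t,s,s)=f(x,s,t)$. So its total degree in $(t,t')$ is $d$. Let $g_d$ be the component of that degree.

We have $\deg_{t'}g<d$. Otherwise some term takes $d$ letters from $\tilde A(t')$ and none from $A(t)$, and repeating the first of these letters in $A(t)$ gives a term of degree $d+1$. Similarly $\deg_tg<d$.

It follows that $g(t,t',s,\bar t)=g(0,t',s,0)$ has degree less than $d$ in $(t,t')$. Scaling $(t,t')$ to infinity shows that $g_d$ vanishes at $s'=-1/\beta$. In the same way it vanishes at $s=-1/\beta$. Hence $(1+\beta s)(1+\beta s')$ divides $g_d$, and $Lf(x,s)=g_d(1,1,s,s)$.
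\end{proof}

\begin{proposition}\label{prop:indec}
If $G_w$ is a tau function, then $w$ is indecomposable and $F_w$ is a multiple of a single $Q_\lambda$.
\end{proposition}

\begin{proof}
The lowest component of $G_w$ is $F_w(y)$, so the second claim is Lemma~\ref{lem:tau}(3).

Suppose that $w$ is decomposable. Put $f=G_w$, $d=d(f)$ and $S=1+\beta s$. By \eqref{eq:product} and Lemma~\ref{lem:vanish}, $S^3$ divides $Lf(x,s)$. The same lemma shows that $\flat$ lowers the degree of each of the two factors, so $f^\flat$ has degree at most $d-2$ in each variable.

With finitely many $x_i$, \eqref{eq:miwa} is an identity of rational functions. Put $(t_1,t_2,t_3)=(t,-1/\beta,s)$, multiply by $(1+\beta t)/t^d$, and let $t\to\infty$. The left side and the summand $i=3$ are $O(t^{d-2})$ before this multiplication, so they disappear. The other two summands give
\[
0=-S\,Lf(x)\,f^\flat(x,s)+S^{-1}f^\flat(x)\,Lf(x,s).
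\]
Divide by $S$ and set $S=0$. We obtain $Lf\cdot f^{\flat\flat}=0$. But $Lf\neq0$, and $f^{\flat\flat}\neq0$ by Lemma~\ref{lem:sweep}. This is a contradiction.
\end{proof}

\section{The first row of a Stanley function}\label{sec:row}

We regard the inversions of $w$ as the edges of a graph, possibly with loops. Let $V\subset\pm[n]$ be the set of indices that lie on an edge. We call them \emph{vertices} and put $d=|V|$. The map $i\mapsto-w(i)$ identifies this graph with the graph of $w^{-1}$. For $j>0$, the index $-j$ is a vertex exactly when $w(j)$ is followed by a smaller entry.

The next two lemmas bound the first rows of the partitions in $F_w$ from opposite sides.

\begin{lemma}\label{lem:long}
Let $w$ be indecomposable. In type D, $F_w$ contains some $Q_\mu$ with $\mu_1\geq d-1$. In types B and C, if $w$ has a negative entry, then $F_w$ contains some $Q_\mu$ with $\mu_1\geq d$.
\end{lemma}

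\begin{proof}
The steps of the sweep form a subword of $Y(t)$. By positivity, $F_w$ has degree at least $\ell(w)-\ell(w')$ in one variable. Since $Q_\mu$ has degree $\mu_1$, it suffices to count the steps that lower the length.

Step (S1) makes one exchange for each negative vertex. It moves each right-to-left minimum to the place just after the original position of the preceding one, and it moves the least entry $-M$ to the front. Let $z$ be the sequence after (S2), so that $z(1)=M$. Step (S3) makes one exchange for each entry of $z$ that is preceded by a larger entry.

Let $j>0$ be a vertex with $w(j)\neq-M$. Then $w(j)<\max(M,w(1),\dots,w(j-1))$. Call $j$ \emph{exceptional} if $w(j)$ is not preceded in $z$ by a larger entry. In that case $w(j)>M$, and $w(j)$ has overtaken a larger entry in (S1). So it is a right-to-left minimum. If $i$ is the position of the preceding one, then $j>i+1$ and
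\[
|w(1)|,\dots,|w(i)|<w(j)\leq w(i+1),w(i+2),\dots .
\]
Thus $w$ splits at $i$ with $w(i+1)\neq i+1$. As $w$ is indecomposable, the first factor has length zero.

In types B and C this contradicts the existence of a negative entry. So no vertex is exceptional, and the position of $-M$ is accounted for by (S2). In type D, an exceptional vertex forces $w=(\pm1,2,\dots,i,\dots)$ with $w(i+1)\neq i+1$. Then $i$ and $j$ are unique, and the position $1$ of $-M$ is not a vertex. So at most one vertex is unaccounted for.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $p_i\in\CC^r$ for $i\in V$.
\begin{enumerate}
\item In types B and C, suppose that the products $p_ip_j\in S^2\CC^r$, one for each edge, are linearly independent. Then $F_w$ contains some $Q_\mu$ with $\mu_1\leq r$.
\item In type D, suppose that the products $p_i\wedge p_j$, one for each edge, are linearly independent. Then $F_w$ contains some $Q_\mu$ with $\mu_1\leq r-1$.
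\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat type C, and type D with $w$ even. Let $\mathsf U$ be a symplectic, respectively orthogonal, space with basis $e_i$, $i\in\pm[n+r]$, in which $e_i$ is paired with $e_{-i}$. Let $G$ be $Sp(\mathsf U)$ or $SO(\mathsf U)$, with Lie algebra $S^2\mathsf U$ or $\Lambda^2\mathsf U$. Let $B$ be the Borel subgroup whose root vectors are the products $e_ie_j$ with $i+j>0$. It stabilizes the subspaces $\langle e_i:i>k\rangle$, which define tautological bundles $\Sigma_k$ on $G/B$. Let $H\subset G$ be the group of the same type acting on $\mathsf U_0=\langle e_{\pm i}:i>n\rangle$, and put $Z=HB/B$.

By \cite{BH}, the polynomial $\cG_w|_{\beta=0,\,b=0}$ represents the class of $X^w=\overline{B^-wB/B}$. Here $Q_i$ is sent to $c_i(\Sigma_0^\vee)$, and $a_i$ to $\pm c_1(\Sigma_{i-1}/\Sigma_i)$. On $Z$ the classes $a_1,\dots,a_n$ vanish, and $\Sigma_0$ is the sum of a trivial bundle and a maximal isotropic subbundle of $\mathsf U_0$. So $[X^w]|_Z$ is the image of $F_w$. The image of $Q_i$ in rational cohomology is zero for $i>r$, and also for $i=r$ in type D. By Schur's Pfaffian formula, $Q_\mu$ lies in the ideal generated by the $Q_i$ with $i\geq\mu_1$. It therefore suffices to prove that $[X^w]|_Z\neq0$.

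The variety $w^{-1}X^w$ is smooth at the base point. Its conormal space there is spanned by the $e_ie_j$, where $\{i,j\}$ is an inversion. Identify $\CC^r$ with $\langle e_i:i>n\rangle$. The unipotent radical of the stabilizer of this subspace contains an element $g\in B$ with $ge_i=e_i+p_i$ for all $i\in V$. The conormal space of $gw^{-1}X^w$ is spanned by the $(e_i+p_i)(e_j+p_j)$. Their projections to the Lie algebra of $H$ are the $p_ip_j$, which are independent.

Hence $gw^{-1}X^w$ meets $Z$ transversally at the base point, and every nearby translate meets $Z$. By Kleiman's theorem \cite{Kl}, a general translate meets $Z$ properly. So $[X^w]|_Z$ is the class of a nonzero effective cycle on a projective variety, and is nonzero.
\end{proof}

\begin{proposition}\label{prop:shape}
Let $w$ be indecomposable, of positive length, and without a corner. Suppose that $F_w$ is a multiple of a single $Q_\lambda$.
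\begin{enumerate}
\item In type D, $w$ and $w^{-1}$ have descents. If $k$ and $l$ are their last descents, then no vertex $i$ satisfies both $|i|\leq k$ and $|w(i)|\leq l$. If moreover $|w(c)|\leq l$ for some $c\in[k]$, then $w$ or $\sigma w$ is a rectangle.
\item In types B and C, $w$ is a rectangle.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z_i$, $i\in V$, be the basis of $\CC^V$, and put $z=\sum_iz_i$. We use Lemma~\ref{lem:tangent} with $r=d-1$, taking $p_i$ to be the image of $z_i$ in $\CC^V/\CC z$.

(1) By Lemma~\ref{lem:long}, $\lambda_1\geq d-1$. So the $p_i\wedge p_j$ are dependent. This means that some nonzero form $z\wedge\sum_ic_iz_i$ is supported on the edges. Thus the function $c$ is nonconstant, and $c_i=c_j$ whenever $\{i,j\}$ is not an edge. So the complementary graph on $V$ is disconnected.

If $w\neq1$ had no descent, then $w(1)$ would be a corner. The same holds for $w^{-1}$. So $k$ and $l$ exist. Since there is no corner,
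\begin{equation}\label{eq:nocorner}
w(i)\geq-l\quad(i>k),\qquad w^{-1}(j)\geq-k\quad(j>l).
\end{equation}
The least vertex is $-k$. By symmetry, the largest value of $w$ on $V$ is $l$. A vertex $i\leq k$ is not adjacent to $-k$, and a vertex with $w(i)\geq-l$ is not adjacent to $w^{-1}(l)$. By \eqref{eq:nocorner}, every vertex is of one of these two kinds. If some vertex were of both kinds, the complementary graph would be connected. This proves the first assertion.

Call $c\in[k]$ \emph{central} if $|w(c)|\leq l$. Suppose that there are $p\geq1$ central indices. If $c$ is central, then neither $c$ nor $-c$ is a vertex. Let $j\in[k]$ be non-central, and choose the sign $\varepsilon$ with $w(\varepsilon j)<-l$. Since $\{\varepsilon j,c\}$ is not an edge, we have $\varepsilon j+c<0$. That is, $w(j)>l$ and $j>c$.

So the central indices are $1,\dots,p$, and $w(p+1),\dots,w(k)$ exceed $l$. Applying the same argument to $w^{-1}$, the central entries have absolute values $1,\dots,p$, and the values $p+1,\dots,l$ occur with positive sign after position $k$. There is no inversion inside $\pm[p]$. Finally, $w$ increases after $k$ and $w^{-1}$ increases after $l$. Hence $w$ is $\rho(k,l,k-p)$ or $\sigma\rho(k,l,k-p)$.

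(2) Suppose first that $w$ has a negative entry. Then $\lambda_1\geq d$ by Lemma~\ref{lem:long}. So some nonzero quadratic form $z\sum_ic_iz_i$ is supported on the edges. Its coefficient of $z_i^2$ is $c_i$, and its coefficient of $z_iz_j$ is $c_i+c_j$. Choose $i$ with $c_i\neq0$. Then $i$ carries a loop, so $i>0$ and $w(i)<0$. A vertex $j$ without a loop has $c_j=0$, so it is adjacent to $i$. Any two vertices with loops are also adjacent. Thus $i$ is adjacent to every vertex.

If $j$ is a descent of $w$, then $-j$ is a vertex, so $j<i$. By symmetry, every descent of $w^{-1}$ is less than $|w(i)|$. So $w(i)$ is a corner, contrary to the hypothesis.

Therefore $w$ is an ordinary permutation. Put $v=(1,w(1)+1,w(2)+1,\dots)$. Setting $T_1=T_{\hat1}=0$ shows that $F^{\mathrm D}_v=F_w$. The element $v$ is indecomposable, has no corner, and has the central index $1$. By (1) it is a rectangle, and so is $w$.
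\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

One more case must be excluded in type D.

\begin{lemma}\label{lem:D}
In type D, suppose that $G_w$ is a tau function. Then some element of $\{1,\sigma\}\,w\,\{1,\sigma\}$ has a corner or is a rectangle.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:indec} and~\ref{prop:shape}, we may assume that $w$ has no corner, that the last descents $k,l$ exist, and that no index is central. By \eqref{eq:nocorner}, the first $k$ entries then have absolute values $l+1,\dots,l+k$, and the next $l$ entries have absolute values $1,\dots,l$. Since $w(k)>w(k+1)\geq-l$ and $w^{-1}$ increases after $l$, we have $w(k)=l+k$. Likewise $w(k+l)=l$.

If every negative entry has position $1$ or absolute value $1$, then $w$ lies in $\{1,\sigma\}\rho(k,l,k)\{1,\sigma\}$. Otherwise, after replacing $w$ with $w^{-1}$ if necessary, the last negative entry among the first $k$ has a position $j$ with $2\leq j<k$. If $l=1$, then the entry $-1$ of $\sigma w$ is a corner. So assume $l\geq2$.

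We compute the sweep $w'$. Step (S1) moves $w(k+1)$ to position $j+1$ and $l+k$ to position $k+1$. After (S2) the first entry exceeds $l$. Step (S3) moves $w(k+1)$ to position $j$ and $l+k$ to position $k+l$. Therefore
\[
w'(j)=w(k+1),\qquad w'(k)>l,\qquad w'(i)=w(i+1)\quad(k<i<k+l).
\]
Also $|w'(i)|>l$ for all $i\in[k]\setminus\{j\}$, and $w'(i)=i$ for $i\geq k+l$.

The last descent of $w'$ is thus $k$. The index $l$ is a descent of $w'^{-1}$, and $w'(i)\geq-l$ for $i>k$. So $w'$ has no corner. But $j$ is a vertex of $w'$, since it is adjacent to whichever of $\pm1$ has value below $-l$. It satisfies $j\leq k$ and $|w'(j)|\leq l$. On the other hand, $G_{w'}$ is a tau function by Lemmas~\ref{lem:tau}(2) and~\ref{lem:sweep}. This contradicts Propositions~\ref{prop:indec} and~\ref{prop:shape}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $w$ reduces to a rectangle of the stated kind. The rectangle has a presentation, by Proposition~\ref{prop:rect} or Lemma~\ref{lem:Drect}. Inserting a corner applies an operator $(\phi[\omega]+c)e^\Theta$, as in the proof of Theorem~\ref{thm:formula}. Multiplying by $\sigma$ applies the substitution \eqref{eq:sigma} or its analogue in $b$. Both operations preserve the existence of a presentation. By Lemma~\ref{lem:tau}(1), a function with a presentation is a tau function.

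For the converse, note that each step of a reduction preserves the tau property, both of $G_w$ and of $\cG_w$. This follows from Proposition~\ref{prop:corner}, \eqref{eq:sigma} and Lemma~\ref{lem:tau}(2).

Let $G_w$ be a tau function, with $w\in W_n$. In types B and C, Propositions~\ref{prop:indec} and~\ref{prop:shape} show that $w$ is a rectangle or has a corner. In type D, Lemma~\ref{lem:D} gives the same conclusion after multiplication by $\sigma$. Deleting a corner lowers $n$, so (1) follows by induction.

Now let $\cG_w$ be a tau function. Then so is $G_w$, and $w$ reduces to a rectangle $\rho$. This proves (2) in types B and C. In type D, suppose that $\rho$ does not fix $1$, so that $\rho=\rho(m,l,m)$ with $m,l\geq1$. If $m=1$ or $l=1$, then $\rho\sigma$ or $\sigma\rho$ has a corner whose deletion leaves the identity. It remains to show that $\cG_\rho$ is not a tau function when $m,l\geq2$.

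The function $\cG_\rho$ does not involve $a_j$ for $j>m$. Setting $a_m=-1/\beta$ turns it into a nonzero multiple of $\cG_{\rho(m-1,l,m-1)}$, by the computation in Lemma~\ref{lem:sweep} applied to $A_m(-1/\beta)$. The same holds for $b_l$. So it is enough to treat $\rho=3412=s_2s_1s_3s_2$.

Put $\beta=0$, $b=0$ and $a=(t,-t)$. The suffixes $1$, $s_2$, $s_1s_2$, $s_3s_2$, $s_1s_3s_2$, $\rho$ of $\rho$ have type A Schubert polynomials $1$, $0$, $-t^2$, $t^2$, $0$, $t^4$. Hence $\cG_\rho$ becomes
\[
F_\rho-t^2F_{s_2s_3}+t^2F_{s_2s_1}+t^4=\tfrac12Q_{(3,1)}-\tfrac12t^2Q_2+t^4 .
\]
For this function, the coefficient of $Q_{(3,2,1)}\otimes1$ on the right of \eqref{eq:BKP} is zero. On the left only $\phi_2\otimes\phi_{-2}$ contributes, and it gives $t^2/2$. So \eqref{eq:BKP} fails.
\end{proof}

Finally, we identify the class that appears in types B and C. Billey and Lam \cite{BL} proved that the condition ``$F^{\mathrm C}_w$ equals a single $Q_\lambda$'' is characterized by the avoidance of signed patterns. In particular, it is preserved by deleting an entry.

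\begin{corollary}\label{cor:BL}
In types B and C, $\cG_w$ has a neutral-fermionic presentation if and only if $F^{\mathrm C}_w=Q_\lambda$ for some $\lambda$. The same holds for $G_w$.
\end{corollary}

\begin{proof}
Suppose that $w$ reduces to $\rho(k,l,m)$. By inversion we may assume $l\geq k$. Theorem~\ref{thm:formula} and \eqref{eq:trap} give $F^{\mathrm C}_w=\phi_{n_1}\cdots\phi_{n_r}\cdot1$ with all $n_i>0$. By positivity, this is a single $Q_\lambda$.

Conversely, let $F^{\mathrm C}_w=Q_\lambda$. The lexicographically leading term of $Q_\mu$ is $2^{\ell(\mu)}x^\mu$. Suppose that $w$ is decomposable, and that the leading monomials of the two factors of $F^{\mathrm C}_w$ involve $r_1$ and $r_2$ variables. Then the leading monomial of the product involves $\max(r_1,r_2)$ variables, and its coefficient is divisible by $2^{r_1+r_2}$. This is impossible, so $w$ is indecomposable. By Proposition~\ref{prop:shape}, $w$ is a rectangle or has a corner. In the second case, delete the corner and use induction. Theorem~\ref{thm:main} completes the proof.
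\end{proof}

\end{document}
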